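\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\os}{o^*}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title[The simplex theorem]{On the Tur\'an density of the simplex in uniformly dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H os and S\'os proposed to study Tur\'an's problem for hypergraphs whose edges are uniformly distributed. For $k$-uniform hypergraphs this leads to the density $\pi_{k-2}$ of Reiher, R\"odl, and Schacht, who asked whether the simplex $K^{(k)}_{k+1}$ has density $1/2$ for every $k$. For $k=2$ this is Mantel's theorem, and for $k=3$ it is the recently solved tetrahedron problem of Erd\H os and S\'os.

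We solve the problem for all sufficiently large $k$ by proving
\[
 \pi_{k-2}\bigl(K^{(k)}_{k+1}\bigr)=(k-1)\,k^{-k/(k-1)}\,,
\]
and we show that the extremal palette is essentially unique. The lower bound is valid for every $k$ and exceeds $1/2$ as soon as $k\ge5$. The upper bound combines a coupling argument with entropy estimates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an's problem for simplices}
For a $k$-uniform hypergraph $F$ we write $\ex(n,F)$ for the largest size of an $F$-free $k$-uniform hypergraph on $n$ vertices, and $\pi(F)=\lim_{n\to\infty}\ex(n,F)/\binom nk$ for its \emph{Tur\'an density}. The central examples are the cliques $K^{(k)}_t$, and the smallest nontrivial clique $K^{(k)}_{k+1}$ is called the \emph{simplex}.

Mantel's theorem gives $\pi(K^{(2)}_3)=\frac12$, and Tur\'an~\cite{Tu} settled all cliques in graphs. His conjecture $\pi(K^{(3)}_4)=\frac59$ is still open; for the $4$-uniform simplex see the very recent preprint~\cite{Four}. For large $k$, Frankl and R\"odl~\cite{FR} showed $1-\pi(K^{(k)}_{k+1})\le(\ln k+O(1))/k$, and Pikhurko~\cite{Pi} proved that the true order of magnitude is $1/k$.

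\subsection{Cliques in uniformly dense hypergraphs}
The hypergraphs behind Tur\'an's conjecture have large independent sets. Erd\H os and S\'os~\cite{ES} asked what happens if the host hypergraph has to be dense everywhere. We work with the following notion from~\cite{RRS}. For a $(k-2)$-uniform hypergraph $G$, let $\cK_k(G)$ be the collection of $k$-sets spanning a clique in $G$.

\begin{dfn}
A $k$-uniform hypergraph $H=(V,E)$ is \emph{$(d,\eta,k-2)$-dense} if every $(k-2)$-uniform hypergraph $G$ on $V$ satisfies
\[
 |\cK_k(G)\cap E|\ge d\,|\cK_k(G)|-\eta\,|V|^k\,.
\]
By $\pi_{k-2}(F)$ we denote the supremum of all $d\in[0,1]$ such that for every $\eta>0$ there are arbitrarily large $F$-free $(d,\eta,k-2)$-dense hypergraphs.
\end{dfn}

For $k=2$ this is the ordinary Tur\'an density, and for $k=3$ it is the uniform Tur\'an density of Erd\H os and S\'os. Reiher, R\"odl, and Schacht~\cite{RRS} proved that the hypergraph with three edges on $k+1$ vertices has density $2^{1-k}$, the case $k=3$ being due to Glebov, Kr\'al', and Volec~\cite{GKV}. For cliques they extended a construction of R\"odl~\cite{Ro}. Here and below, the \emph{faces} of a $k$-set are its $(k-1)$-subsets, and the $a$-th face is the one omitting the $a$-th smallest vertex.

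\begin{exmp}\label{ex:rodl}
Colour the $(k-1)$-subsets of $[n]$ at random with $t-k+1$ colours, and let a $k$-set be an edge if its first two faces have different colours. The resulting hypergraph is $K^{(k)}_t$-free and shows $\pi_{k-2}(K^{(k)}_t)\ge\frac{t-k}{t-k+1}$.
\end{exmp}

\begin{quest}[{\cite[Question~8.5]{RRS}}]\label{q:rrs}
Is Example~\ref{ex:rodl} optimal for all $t\ge k\ge2$? In particular, is $\pi_{k-2}(K^{(k)}_{k+1})=\frac12$ for every $k$?
\end{quest}

The first case beyond graphs was open for about forty years. It was resolved in 2026 by two different computer assisted arguments~\cite{KKL,Bu}.

\begin{thm}[Kielak, Kr\'al', Lamaison, Liu, Shu \& Wu; Buci\'c]\label{thm:tetra}
We have $\pi_1(K^{(3)}_4)=\frac12$.
\end{thm}

Subsequently, Lin and Zhou~\cite{LZ} answered Question~\ref{q:rrs} affirmatively for $k=3$ and all large $t$. We are not aware of a published determination of $\pi_{k-2}(K^{(k)}_t)$ for any $t>k\ge4$.

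\subsection{Marked faces}
In higher uniformity one can do better than Example~\ref{ex:rodl}.

\begin{exmp}\label{ex:mark}
Mark the $(k-1)$-subsets of $[n]$ independently with probability $s$. Let $H_s$ consist of those $k$-sets which have a marked face, but whose first face is unmarked.
\end{exmp}

A fixed $k$-set is an edge of $H_s$ with probability $(1-s)-(1-s)^k$. This is maximal precisely for $1-s=k^{-1/(k-1)}$, and the maximum is
\[
 \tau_k=(k-1)\,k^{-k/(k-1)}\,.
\]

\begin{fact}\label{fact:low}
For every $k\ge2$ we have $\pi_{k-2}(K^{(k)}_{k+1})\ge\tau_k$.
\end{fact}

\begin{proof}
Consider vertices $v_0<\dots<v_k$. If $\{v_1,\dots,v_k\}$ is an edge of $H_s$, then it has a marked face $f$, and $f\cup\{v_0\}$ is not an edge. So $H_s$ contains no simplex.

One mark influences at most $n$ edges. By the Azuma--Hoeffding inequality, a fixed $G$ witnesses that $H_s$ with the optimal $s$ is not $(\tau_k,\eta,k-2)$-dense with probability $\exp(-\Omega(n^{k-1}))$. A union bound over the $\exp(O(n^{k-2}))$ choices of $G$ completes the proof.
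\end{proof}

The sequence $\tau_k$ increases and $\tau_5>0.53$. So the answer to the question about simplices is negative for every $k\ge5$.

\subsection{The simplex theorem}
Our main result says that Example~\ref{ex:mark} is exactly optimal for all but finitely many $k$.

\begin{thm}[Simplex theorem]\label{thm:main}
There is an integer $k_0$ such that for every $k\ge k_0$ we have
\[
 \pi_{k-2}\bigl(K^{(k)}_{k+1}\bigr)=(k-1)\,k^{-k/(k-1)}\,.
\]
\end{thm}

In particular, these densities are irrational. We also show that, among palette constructions, Example~\ref{ex:mark} is the only optimal one up to reversing the order and splitting colours (see Theorem~\ref{thm:palette}).

For the upper bound one has to avoid $k+1$ events of probability about $(1+\ln k)/k$, any two of which share a random variable. This is beyond the range of the union bound and of the local lemma by a factor of order $\ln k$. The main step is to show that, at this density, an obstruction can always be attributed to a single one of the $k+1$ events.

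\subsection*{Organisation}
Section~\ref{sec:pal} reduces Theorem~\ref{thm:main} to a statement about palettes (Proposition~\ref{prop:main}), and Section~\ref{sec:tools} provides probabilistic tools. In Section~\ref{sec:plan} the proposition is derived from a ``vertex lemma'', a ``stability lemma'', and an ``exactness lemma''. They are proved in Sections~\ref{sec:vertex}--\ref{sec:exact}. Section~\ref{sec:end} discusses small uniformities and larger cliques.

\section{Reduction to palettes}\label{sec:pal}

A \emph{palette} is a set $P\subseteq C^k$, where $C$ is a finite set of \emph{colours}. The members of $C^k$ are called \emph{words}, and their entries are \emph{letters}. A $k$-uniform hypergraph $F$ is \emph{$P$-colourable} if one can order its vertices and colour the $(k-1)$-subsets of $V(F)$ in such a way that, for every edge, the colours of its first, second, \dots, $k$-th face form a word in $P$. The following result is due to Lamaison~\cite{La} for $k=3$ and to Lin, Sun, Wang, and Zhou~\cite{LSWZ} in general.

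\begin{thm}\label{thm:LSWZ}
For $k\ge3$ and every $k$-uniform hypergraph $F$, the density $\pi_{k-2}(F)$ is the supremum of $|P|/|C|^k$ over all palettes $P\subseteq C^k$ for which $F$ is not $P$-colourable.
\end{thm}

For the simplex on $V=[k+1]$ it is convenient to pass to complements. Edges then become vertices, and faces become pairs. Given a colouring $(x_{ij})$ of the unordered pairs from $V$, the \emph{word at the vertex $i$} is
\[
 x_i=(x_{i1},\dots,x_{i,i-1},x_{i,i+1},\dots,x_{i,k+1})\,.
\]
Thus
\begin{equation}\label{eq:pos}
 \text{$x_{ij}$ has position $j$ in $x_i$ if $j<i$, and position $j-1$ if $j>i$.}
\end{equation}
The simplex fails to be $P$-colourable if and only if no colouring of the pairs has all its $k+1$ words in $P$. Such palettes will be called \emph{simplex-free}. This property is preserved by \emph{reversing} $P$, i.e., by reading all words backwards.

We allow the colours to be weighted by a probability distribution $\mu$ on $C$, and we write $\mu$ for its powers as well. A weighted palette is \emph{standard} if there is a set $S\subseteq C$ with $\mu(S)=1-k^{-1/(k-1)}$ and
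\[
 P=\{y\in C^k\colon y_1\notin S\text{ and }y_a\in S\text{ for some }a\ge 2\}\,.
\]
In view of Fact~\ref{fact:low} and Theorem~\ref{thm:LSWZ}, the next result implies the simplex theorem.

\begin{thm}\label{thm:palette}
Let $k\ge k_0$, let $P\subseteq C^k$ be simplex-free, and let $\mu$ be a distribution on $C$ with full support. Then $\mu(P)\le\tau_k$, with equality if and only if $P$ or its reverse is standard.
\end{thm}

We shall mostly work with the forbidden words. Put
\[
 Q=C^k\setminus P\,,\qquad q=\mu(Q)\,,\qquad\text{and}\qquad \gamma_a(c)=\mu(Q\mid y_a=c)
\]
for $a\in[k]$ and $c\in C$, and let $\gamma_0=\gamma_{k+1}=0$.

\begin{prop}\label{prop:main}
Let $k$, $P$, and $\mu$ be as in Theorem~\ref{thm:palette}. If $\mu(P)\ge\tau_k$ and
\begin{equation}\label{eq:bal}
 \sum_{a=1}^k\gamma_a(c)=kq\qquad\text{for every }c\in C\,,
\end{equation}
then $P$ or its reverse is standard.
\end{prop}

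\begin{proof}[Proof of Theorem~\ref{thm:palette} assuming Proposition~\ref{prop:main}]
We use the usual Lagrangian argument (cf.~\cite{KKL}). Take a distribution minimising the weight of $Q$ and discard the colours of weight zero. The left side of~\eqref{eq:bal} is the partial derivative of the polynomial $\mu(Q)$ with respect to $\mu(c)$. At the minimum it does not depend on $c$, and its average is $kq$. So~\eqref{eq:bal} holds, and the proposition shows that no distribution gives $P$ a weight exceeding $\tau_k$. If the original distribution satisfies $\mu(P)=\tau_k$, then it is itself a minimiser and the proposition applies to it. Conversely, standard palettes have weight $\tau_k$.
\end{proof}

\section{Probabilistic tools}\label{sec:tools}

\subsection{Four inequalities}
Let $D(\xi\|\zeta)=\sum_y\xi(y)\ln(\xi(y)/\zeta(y))$ denote relative entropy. Notice that $D(\mu(\cdot\mid E)\|\mu)=\ln(1/\mu(E))$. If $\xi$ is a distribution on $C^k$ and $\xi_{I_1},\dots,\xi_{I_r}$ are its marginals on disjoint sets of positions, then the chain rule yields
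\begin{equation}\label{eq:super}
 \sum_{i=1}^rD(\xi_{I_i}\|\mu)\le D(\xi\|\mu)\,.
\end{equation}
With $\mathrm H(p)=-p\ln p-(1-p)\ln(1-p)$, the data processing inequality shows that every event $E$ satisfies
\begin{equation}\label{eq:event}
 \xi(E)\ln\frac1{\mu(E)}\le D(\xi\|\mu)+\mathrm H(\xi(E))\,.
\end{equation}
For $E\subseteq C^k$ the functions $y\mapsto\mu(E\mid y_a)-\mu(E)$ are projections of $1_E-\mu(E)$ onto mutually orthogonal subspaces of $L^2(\mu)$. Hence
\begin{equation}\label{eq:var}
 \sum_{a=1}^k\Var\bigl(\mu(E\mid y_a)\bigr)\le\mu(E)(1-\mu(E))\,.
\end{equation}
Finally, suppose that $\varphi_1,\dots,\varphi_r$ are nonnegative functions of independent random variables, and that each variable occurs in at most two of them. Then Finner's inequality~\cite{Fi} states that
\begin{equation}\label{eq:finner}
 \EE\prod_i\varphi_i\le\prod_i(\EE\varphi_i^2)^{1/2}\,.
\end{equation}

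\subsection{A coupling}
The next lemma uses the sequential coupling introduced by Marton~\cite{Ma86,Ma96} in the study of measure concentration. We divide the positions at which the two words differ into a small set $R$ and a set $G$ that is hard to predict from either word.

\begin{lemma}\label{lem:couple}
Let $\xi$ be a distribution on $C^m$ and $\delta\in(0,1)$. There are random words $X\sim\xi$ and $Y\sim\mu$, together with a random partition of $\{a\in[m]\colon X_a\ne Y_a\}$ into sets $R$ and $G$, such that
\begin{enumerate}
\item[(i)] $\EE|R|\le4D(\xi\|\mu)/\delta$, and
\item[(ii)] $\PP(J\subseteq G\mid X)\le\delta^{|J|}$ and $\PP(J\subseteq G\mid Y)\le\delta^{|J|}$ for every $J\subseteq[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We generate the pairs $(X_a,Y_a)$ in order. Let $p_a$ be the law of the $a$-th letter under $\xi$, given that the earlier letters are $X_1,\dots,X_{a-1}$. Draw $(X_a,Y_a)$ from a maximal coupling of $p_a$ and $\mu$, so that both letters equal $c$ with probability $\min(p_a(c),\mu(c))$. Call a colour $c$ \emph{distorted} at step $a$ if
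\[
 |p_a(c)-\mu(c)|>\delta\max(p_a(c),\mu(c))\,.
\]
A position with $X_a\ne Y_a$ is put into $R$ if $X_a$ or $Y_a$ is distorted, and into $G$ otherwise.

Given the past, the probability that $X_a\neq Y_a$ and $c\in\{X_a,Y_a\}$ is $|p_a(c)-\mu(c)|$. So the conditional probability of $a\in R$ is at most
\[
 \frac1\delta\sum_c\frac{(p_a(c)-\mu(c))^2}{\max(p_a(c),\mu(c))}
 \le\frac4\delta\sum_c\Bigl(\sqrt{p_a(c)}-\sqrt{\mu(c)}\Bigr)^2
 \le\frac4\delta D(p_a\|\mu)\,,
\]
where the last step uses $\ln x\le x-1$ for $x=\sqrt{\mu(c)/p_a(c)}$. Now (i) follows from the chain rule.

The same joint law arises if we first draw all of $X$ and then each $Y_a$ from its conditional law in the $a$-th coupling. If $X_a$ is not distorted, then $Y_a\ne X_a$ has probability $(1-\mu(X_a)/p_a(X_a))_+\le\delta$. This gives the first part of (ii). We may also first draw all of $Y$ and then $X_1,X_2,\dots$ successively. If $Y_a$ is not distorted, then $X_a\ne Y_a$ has conditional probability $(1-p_a(Y_a)/\mu(Y_a))_+\le\delta$, which gives the second part.
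\end{proof}

\section{Towards the proof of Proposition~\ref{prop:main}}\label{sec:plan}

Until the end of Section~\ref{sec:exact} we fix $P$ and $\mu$ as in Proposition~\ref{prop:main}. All asymptotic notation refers to $k\to\infty$ and is uniform in $C$, $P$, and $\mu$. We write $\os(x)$ for a quantity of absolute value $O(k^{-c}x)$, where $c>0$ is an absolute constant. Thus a term $\os(1)$ keeps this form when we multiply it by a fixed power of $\ln k$ or take its square root.

A random colouring of the pairs has on average $(k+1)q$ words in $Q$, and it always has at least one. Together with $\mu(P)\ge\tau_k$ this gives
\begin{equation}\label{eq:q}
 \frac1{k+1}\le q\le\ell\le\frac{1+\ln k}{k-1}\,,\qquad\text{where }\ \ell=\ln\frac1{1-q}\,.
\end{equation}
For $a\in[k]$ let $\nu_a$ be the law of the $a$-th letter of a random word from $P$, i.e.,
\[
 \nu_a(c)=\frac{1-\gamma_a(c)}{1-q}\,\mu(c)\,.
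\]
Since $\mu\ge(1-q)\nu_a$, the total variation distance between $\nu_a$ and $\mu$ is at most $q$.

Imagine that all vertices other than $h$ could choose their words from $P$ independently. By~\eqref{eq:pos} the word at $h$ would then have the law
\[
 \omega_h=\nu_{h-1}^{\otimes(h-1)}\otimes\nu_h^{\otimes(k+1-h)}\,.
\]
Our first lemma says that this model already detects that $P$ is simplex-free.

\begin{lemma}[Vertex lemma]\label{lem:vertex}
There is a vertex $h\in[k+1]$ with $\omega_h(P)=\os(1)$.
\end{lemma}

From such a vertex we recover the marked colours. For $h\in[k]$ and $S\subseteq C$ put
\[
 Q_{h,S}=\{y\in C^k\colon y_h\in S\}\cup\{y\in C^k\colon y_h,\dots,y_k\notin S\}\,.
\]
With $s=\mu(S)$ we have
\begin{equation}\label{eq:chain}
 \mu(Q_{h,S})=s+(1-s)^{k+1-h}\ge s+(1-s)^k\ge1-\tau_k\ge q\,.
\end{equation}

\begin{lemma}[Stability lemma]\label{lem:stab}
After reversing $P$ if necessary, there is a position $h=\os(k)$ such that the set $S=\{c\in C\colon\gamma_h(c)>\frac1{10}\}$ satisfies
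\[
 k\mu(S)=\ln k+\os(1)\qquad\text{and}\qquad\mu(P\cap Q_{h,S})=\os(1/k)\,.
\]
\end{lemma}

\begin{lemma}[Exactness lemma]\label{lem:exact}
In the situation of Lemma~\ref{lem:stab} we have $Q=Q_{h,S}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main} assuming Lemmas~\ref{lem:stab} and~\ref{lem:exact}]
Equality holds throughout~\eqref{eq:chain}. As $0<s<1$, this forces $h=1$ and $1-s=k^{-1/(k-1)}$, so $P$ is standard.
\end{proof}

\section{The vertex lemma}\label{sec:vertex}

We set aside a bounded number of vertices and show that the constraints at all other vertices act on them almost independently. Unless stated otherwise, the pairs from $V=[k+1]$ are coloured independently according to $\mu$. A vertex $i$ is \emph{bad} if $x_i\in Q$, and $g_i$ denotes the indicator of this event.

\subsection*{Step 1: Exceptional vertices}
Let $\xi=\mu(\cdot\mid Q)$ and $L=D(\xi\|\mu)=\ln(1/q)$. Call a pair $\{a,b\}$ of positions \emph{heavy} if $D(\xi_{\{a,b\}}\|\mu)>L/10$. By~\eqref{eq:super}, a maximal family of disjoint heavy pairs covers a set $I$ of at most $18$ positions. Put
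\[
 W=I\cup(I+1)\qquad\text{and}\qquad U=V\setminus W\,.
\]
Then $|W|\le36$ and, by~\eqref{eq:pos}, for $i\in U$ the position of $x_{li}$ in $x_l$ never lies in $I$.

For distinct $a,b\notin I$ let $\gamma_{ab}=\mu(Q\mid y_a,y_b)$. The event $E=\{\gamma_{ab}>q^{1/3}\}$ satisfies $\mu(E)\le q^{2/3}$. As $\{a,b\}$ is not heavy,~\eqref{eq:event} gives $\xi(E)\le(L/10+\ln2)/(2L/3)\le\frac15$. Consequently,
\begin{equation}\label{eq:light}
 \EE\min(\gamma_{ab},q^{1/3})\ge q(1-\xi(E))\ge\tfrac45q\,.
\end{equation}
We also note that~\eqref{eq:finner} and~\eqref{eq:q} imply $\EE\,2^{\sum_i g_i}\le(1+3q)^{(k+1)/2}\le k^2$. So for $N=\ln^2k$ we have
\begin{equation}\label{eq:few}
 \PP(\text{more than $N$ vertices are bad})\le k^{-10}\,.
\end{equation}

\subsection*{Step 2: Decoupling one vertex}
Let $z$ be the colouring of the pairs meeting $W$, and for $j\in U$ let $z_j=(x_{jh})_{h\in W}$. The function $\lambda_j=\EE(g_j\mid z)$ depends only on $z_j$. Instead of forbidding bad vertices we penalise them by the factor $\alpha=k^{-1/20}$. Put
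\[
 f_j=1-(1-\alpha)g_j\,,\qquad\bar f_j=1-(1-\alpha)\lambda_j\,,\qquad Z=\EE\prod_{j\in U}\bar f_j\,.
\]
Since the $z_j$ are independent,~\eqref{eq:q} yields
\begin{equation}\label{eq:Z}
 Z=(1-(1-\alpha)q)^{|U|}=(1+o(1))(1-q)^{|U|}=(1+o(1))e^{-kq}=\Omega(1/k)\,.
\end{equation}
For $j\in U$ and $A\subseteq U\setminus\{j\}$ define
\[
 F_{A,j}=\prod_{i\in A}f_i\prod_{i\in U\setminus(A\cup\{j\})}\bar f_i
 \qquad\text{and}\qquad
 \Delta_{A,j}=\EE\bigl|\EE\bigl((g_j-\lambda_j)F_{A,j}\mid z\bigr)\bigr|\,.
\]
As $F_{A,j}$ does not depend on $z_j$, we have
\begin{equation}\label{eq:gF}
 \EE(g_jF_{A,j})\le q\,\EE F_{A,j}+\Delta_{A,j}\,.
\end{equation}

\begin{lemma}\label{lem:one}
There are numbers $e_j\ge0$ with $\sum_{j\in U}e_j=\os(Z)$ such that
\[
 \Delta_{A,j}\le8N\alpha q\,\EE F_{A,j}+e_j
\]
holds for all $j\in U$ and $A\subseteq U\setminus\{j\}$.
\end{lemma}

\begin{proof}
Write $F=F_{A,j}$ and $\Delta=\Delta_{A,j}$. We use an auxiliary experiment, to which $\PP'$ and $\EE'$ refer. Draw the word at $j$ from $\xi$, and split it into $z_j$ and $X=(X_i)_{i\in U\setminus\{j\}}$. Apply Lemma~\ref{lem:couple} with $\delta=\alpha^2$ to the conditional law of $X$ given $z_j$. This produces $Y$ and sets $R,G\subseteq U\setminus\{j\}$, and by the chain rule $\EE'|R|\le4L/\alpha^2$. Colour the pairs not containing $j$ independently according to $\mu$.

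We obtain two colourings, one using $X$ and one using $Y$. Their laws have densities $g_j/q$ and $\lambda_j/q$ with respect to $\mu$, and both densities are at most $k+1$. Let $F_X$, $F_Y$ be the corresponding values of $F$, and let $B_X$, $B_Y$ be the corresponding sets of bad vertices in $A$. Then
\begin{equation}\label{eq:aux}
 q\,\EE'F_X=\EE(g_jF)\,,\qquad\EE'F_Y=\EE F\,,\qquad\Delta\le q\,\EE'|F_X-F_Y|\,.
\end{equation}

We first consider the event $\mathcal A$ that $|B_X|,|B_Y|\le N$ and $R\cap(B_X\cup B_Y)=\varnothing$. On this event $B_Y\setminus B_X\subseteq G$. Since $F_X=\alpha^{|B_X|-|B_Y|}F_Y$, it follows that
\[
 1_{\mathcal A}\,(F_X-F_Y)_+\le 1_{\{|B_Y|\le N\}}\,F_Y\sum_{\varnothing\ne J\subseteq B_Y}\alpha^{-|J|}\,1_{\{J\subseteq G\}}\,.
\]
Condition on the entire second colouring. By Lemma~\ref{lem:couple}(ii), the conditional expectation of the right side is at most $((1+\alpha)^N-1)F_Y\le2N\alpha F_Y$. The same argument works with $X$ and $Y$ interchanged, whence
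\begin{equation}\label{eq:gentle}
 \EE'\bigl(1_{\mathcal A}\,|F_X-F_Y|\bigr)\le2N\alpha\,(\EE'F_X+\EE'F_Y)\,.
\end{equation}

Next, for $i\in A$ let $\mathcal R_i$ be the event $i\in R\cap(B_X\cup B_Y)$. The letters of $x_i$ other than $x_{ij}$ are independent of $(z_j,X,Y,R)$. So with $\Gamma_j=\gamma_{j-1}+\gamma_j$ we obtain from~\eqref{eq:pos} that
\begin{equation}\label{eq:bj}
 \sum_{i\in A}\PP'(\mathcal R_i)\le b_j\,,\qquad\text{where }\ b_j=\EE'\sum_{i\in R}\bigl(\Gamma_j(X_i)+\Gamma_j(Y_i)\bigr)\,.
\end{equation}
We need an additional saving, which comes from the factor $F$. Fix $i\in A$ and condition on $z_j$, $X$, $Y$, $R$, and the colours of the remaining pairs containing $i$. These data determine $\mathcal R_i$. In either colouring and for $l\in U\setminus\{i,j\}$, put $\zeta_l=\PP(x_l\in Q\mid x_{li},x_{lj})$ if $l\in A$, and $\zeta_l=q$ otherwise. All factors of $F$ lie in $[0,1]$. So by~\eqref{eq:finner} the conditional expectation of $F$ is at most
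\[
 \prod_{l}\bigl(1-(1-\alpha)\zeta_l\bigr)^{1/2}\le\exp\Bigl(-\frac{1-\alpha}2\sum_l\zeta_l\Bigr)\,.
\]
Under $\mu$ the variables $\min(\zeta_l,q^{1/3})$ are independent, and by~\eqref{eq:light} their expectations sum to at least $\frac34kq$. Chernoff's inequality shows that $\sum_l\zeta_l<\frac12kq$ has probability $\exp(-\Omega(kq^{2/3}))\le k^{-10}$. In our two colourings this probability is larger by a factor of at most $k+1$. Therefore
\begin{equation}\label{eq:rough}
 \EE'\bigl(1_{\mathcal R_i}(F_X+F_Y)\bigr)\le2e^{-kq/5}\,\PP'(\mathcal R_i)+O(k^{-9})\,.
\end{equation}

By~\eqref{eq:few}, the event $\max(|B_X|,|B_Y|)>N$ has probability $O(k^{-9})$. Combining this with \eqref{eq:gF}--\eqref{eq:rough} we arrive at
\[
 \Delta\le2N\alpha\,(2q\,\EE F+\Delta)+q\bigl(2e^{-kq/5}b_j+k^{-7}\bigr)\,.
\]
As $2N\alpha\le\frac12$, the required inequality holds for $e_j=2q(2e^{-kq/5}b_j+k^{-7})$. This number does not depend on $A$.

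It remains to sum over $j$. Write $b_j=\sum_cm_j(c)\Gamma_j(c)$, where $m_j(c)$ is the expected number of occurrences of $c$ among the letters $X_i$ and $Y_i$ with $i\in R$. Then $\sum_cm_j(c)\le8L/\alpha^2$. If the couplings are chosen by a fixed rule, then $m_j$ depends only on the set of positions that $z_j$ occupies in $x_j$. This set is determined by $|W\cap[j]|$, so at most $37$ different functions $m_j$ occur. Moreover,~\eqref{eq:bal} gives $\sum_{j\in V}\Gamma_j(c)=2kq$ for every $c$. Hence
\[
 \sum_{j\in U}b_j\le37\cdot\frac{8L}{\alpha^2}\cdot2kq=O(k^{1/10}\ln^2k)\,.
\]
Finally,~\eqref{eq:q} and~\eqref{eq:Z} yield $qe^{-kq/5}/Z=O(qe^{4kq/5})=O(k^{-1/5}\ln k)$. Thus $\sum_je_j=O(k^{-1/10}\ln^3k)\,Z$.
\end{proof}

\subsection*{Step 3: Decoupling all vertices}
For $A\subseteq U$ let $\Phi_A=\prod_{i\in A}f_i\prod_{i\in U\setminus A}\bar f_i$, and put $Z^*=\max_A\EE\Phi_A\ge Z$. For $j\in U\setminus A$ we have
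\[
 \Phi_{A\cup\{j\}}-\Phi_A=-(1-\alpha)(g_j-\lambda_j)F_{A,j}
 \qquad\text{and}\qquad\EE F_{A,j}\le2\,\EE\Phi_A\le2Z^*.
\]
Adding the elements of a set $A\subseteq U$ one at a time, we infer from Lemma~\ref{lem:one} that
\begin{equation}\label{eq:hybrid}
 \EE\bigl|\EE(\Phi_A\mid z)-\Phi_\varnothing\bigr|\le16N\alpha(k+1)qZ^*+\sum_{j\in U}e_j=\os(Z^*)\,.
\end{equation}
In particular, $Z^*\le2Z$. Furthermore,~\eqref{eq:gF} and Lemma~\ref{lem:one} give
\begin{equation}\label{eq:nobad}
 \EE\Bigl(\Phi_U\sum_{j\in U}g_j\Bigr)=\alpha\sum_{j\in U}\EE\bigl(g_jF_{U\setminus\{j\},j}\bigr)=O(\alpha kqZ)=\os(Z)\,.
\end{equation}

Let $\mathcal G$ be the event that no vertex of $W$ is bad. It is determined by $z$. Since $P$ is simplex-free, we have $1_{\mathcal G}\le\sum_{j\in U}g_j$. So~\eqref{eq:hybrid} and~\eqref{eq:nobad} show $\EE(1_{\mathcal G}\Phi_\varnothing)=\os(Z)$. Because of $\bar f_j\ge1-\lambda_j$ and~\eqref{eq:Z}, it follows that
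\[
 \EE\Bigl(1_{\mathcal G}\prod_{j\in U}\frac{1-\lambda_j}{1-q}\Bigr)=\os(1)\,.
\]
The product is the density of a probability distribution on the colourings $z$. Under this distribution the $z_j$ are independent, and each of them is a marginal of $\mu(\cdot\mid P)$. Hence for $h\in W$ the letters of $x_h$ are independent, and those on pairs $hj$ with $j\in U$ have the laws prescribed by $\omega_h$. The other at most $35$ letters have law $\mu$, so the law of $x_h$ is within total variation distance $35q$ of $\omega_h$. The union bound now yields
\begin{equation}\label{eq:sum}
 \sum_{h\in W}\omega_h(Q)\ge1-\os(1)\,.
\end{equation}

\subsection*{Step 4: Passing to a single vertex}
Put $\chi_a=\Var(\gamma_a)/(1-q)^2$, so that $\chi_0=\chi_{k+1}=0$. The density of $\nu_a$ with respect to $\mu$ has second moment $1+\chi_a$. By the Cauchy--Schwarz inequality,
\[
 \omega_h(Q)^2\le q\,e^{\Lambda_h}\,,\qquad\text{where }\ \Lambda_h=(h-1)\chi_{h-1}+(k+1-h)\chi_h\,.
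\]
From~\eqref{eq:var} and~\eqref{eq:q} we get
\[
 \sum_{h\in V}\Lambda_h=(k+1)\sum_{a=1}^k\chi_a\le\frac{(k+1)q}{1-q}\le\ln k+2\,.
\]
So all vertices $h$ but at most one satisfy $\Lambda_h\le\frac12\ln k+1$, and therefore $\omega_h(Q)=\os(1)$. Together with~\eqref{eq:sum} and $|W|\le36$ this proves Lemma~\ref{lem:vertex}. \qed

\section{The stability lemma}\label{sec:stab}

The vertex lemma says that $Q$ contains almost every $\omega_h$-random word. This bounds $\gamma_h$ from below, which in turn limits the entropy that $\omega_h$ can lose against $\mu$. It turns out that these two effects are only just compatible with~\eqref{eq:q}.

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $h$ be given by Lemma~\ref{lem:vertex}. Put $\kappa_a=D(\nu_a\|\mu)$ for $a\in[k]$ and $\kappa_0=0$. Reversal replaces $h$ by $k+2-h$ and exchanges the roles of $\nu_{h-1}$ and $\nu_h$. So we may assume $h\le k$ and $\kappa_h\ge\kappa_{h-1}$.

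Write $\gamma=\gamma_h$ and $\nu=\nu_h$. On the support of $\nu$ define $\varphi=\ln(1/(1-\gamma))$, and let $\beta=\EE_\nu\varphi$. Then $\kappa_h=\ell-\beta$. Applying~\eqref{eq:super} to $\mu(\cdot\mid P)$ we get $\kappa_{h-1}\le\beta$. The marginal $\omega'$ of $\omega_h$ on the positions other than $h$ has relative entropy
\begin{equation}\label{eq:K}
 K=D(\omega'\|\mu)=(k-1)(\ell-\beta)-(h-1)(\kappa_h-\kappa_{h-1})\le1+\ln k\,.
\end{equation}

For $c\in C$ let $Q_c\subseteq C^{k-1}$ be the set of words that fall into $Q$ when $c$ is inserted at position $h$. Thus $\mu(Q_c)=\gamma(c)$. By Markov's inequality there is a subset $C'$ of the support of $\nu$ with $\nu(C')=1-\os(1)$ such that $\omega'(Q_c)=1-\os(1)$ for all $c\in C'$. For these colours~\eqref{eq:event} gives $\ln(1/\gamma(c))\le K+\os(1)$, and hence
\begin{equation}\label{eq:phi}
 \varphi(c)\ge\gamma(c)\ge(1-\os(1))\,e^{-K}\qquad\text{for all }c\in C'.
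\end{equation}
Consequently $\beta\ge(1-\os(1))e^{-K}$. In terms of $b=(k-1)\beta$ this reads $K\ge\ln k-\ln b-\os(1)$. Substituting~\eqref{eq:K} we obtain
\[
 \bigl(1+\ln k-(k-1)\ell\bigr)+\bigl(b-1-\ln b\bigr)+(h-1)(\kappa_h-\kappa_{h-1})\le\os(1)\,.
\]
All three summands are nonnegative, so each of them is $\os(1)$. It follows that
\begin{equation}\label{eq:values}
 k\ell=1+\ln k+\os(1)\,,\qquad k\beta=1+\os(1)\,,\qquad K=\ln k+\os(1)\,.
\end{equation}
Moreover $\kappa_h-\kappa_{h-1}\ge\ell-2\beta\ge1/k$, whence $h=\os(k)$.

By~\eqref{eq:phi} and~\eqref{eq:values} we have $\EE_\nu(1/k-\varphi)_+=\os(1/k)$ and $\EE_\nu(\varphi-1/k)=\os(1/k)$. Therefore
\begin{equation}\label{eq:L1}
 \EE_\nu|\varphi-1/k|=\os(1/k)\,.
\end{equation}
Recall that $S=\{c\colon\gamma(c)>\frac1{10}\}$ and $s=\mu(S)$. From~\eqref{eq:L1} we get $\nu(S)=\os(1/k)$, and thus
\begin{equation}\label{eq:part1}
 \mu(P\cap\{y_h\in S\})=(1-q)\,\nu(S)=\os(1/k)\,.
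\end{equation}
Outside $S$ the function $\varphi$ is bounded and $\mu=(1-q)e^{\varphi}\nu$. So~\eqref{eq:L1} also yields
\[
 \sum_{c\notin S}\bigl|\mu(c)-(1-q)e^{1/k}\nu(c)\bigr|=\os(1/k)\,.
\]
This has two consequences. First, $1-s=(1-q)e^{1/k}+\os(1/k)$, which by~\eqref{eq:values} means $ks=\ln k+\os(1)$. Second, $\nu$ is within total variation distance $\os(1/k)$ of $\mu(\cdot\mid C\setminus S)$.

Let $T=\{y\colon y_h,\dots,y_k\notin S\}$. Comparing the letters one by one, we see that the distance between $\omega_h$ and $\mu(\cdot\mid T)$ is at most $hq+k\cdot\os(1/k)=\os(1)$. Hence $\mu(P\mid T)=\os(1)$. As $\mu(T)=(1-s)^{k+1-h}=(1+o(1))/k$, we conclude that $\mu(P\cap T)=\os(1/k)$. Together with~\eqref{eq:part1} this proves the lemma.
\end{proof}

\section{The exactness lemma}\label{sec:exact}

Let $h$ and $S$ be as in Lemma~\ref{lem:stab}, and keep the notation $s=\mu(S)$ and $T=\{y\colon y_h,\dots,y_k\notin S\}$. We shall use
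\begin{equation}\label{eq:hs}
 h=o(k)\,,\qquad hs=o(1)\,,\qquad\text{and}\qquad(1-s)^{k-h}=(1+o(1))/k\,.
\end{equation}
Let $M=Q\setminus Q_{h,S}$ be the set of \emph{missing} words, and put $\rho=\mu(M)$. By~\eqref{eq:chain} and the stability lemma,
\begin{equation}\label{eq:rho}
 \rho\le\mu(P\cap Q_{h,S})=\os(1/k)\,.
\end{equation}
Our aim is to show that $\mu(P\cap Q_{h,S})$ is at most $0.95\rho$. Put $r_a(c)=\mu(M\mid y_a=c)$ for $a\in[k]$ and $r_0=r_{k+1}=0$. For $a\in[k]$ the function $r_a$ has mean $\rho$.

We begin with a criterion for completing a partial colouring.

\begin{lemma}\label{lem:complete}
Let $J=\{h\}$, or $J=\{h,j\}$ with $j\ge h+2$. Suppose that the pairs meeting $J$ are coloured in such a way that the words at the vertices of $J$ lie in $P$, and $x_{hi}\notin S$ for all $i>h$ outside $J$. If the other pairs are coloured independently according to $\mu$, then the expected number of vertices $i\notin J$ with $x_i\in M$ exceeds $\frac14$.
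\end{lemma}

\begin{proof}
For $i\notin J$ the word $x_i$ lies in $P$ provided that
\begin{enumerate}
\item[(a)] its $h$-th letter is not in $S$,
\item[(b)] one of its randomly chosen letters in the positions $h+1,\dots,k$ is in $S$, and
\item[(c)] $x_i\notin M$.
\end{enumerate}
For $i>h$ condition (a) holds by assumption. For $i<h$ it concerns the random letter $x_{i,h+1}$. So (a) fails for some $i$ with probability at most $hs=o(1)$.

Condition (b) involves at least $k-h-1$ random letters. By~\eqref{eq:hs} it fails for a given $i$ with probability at most $(1+o(1))/k$. These conditions are increasing events in the independent indicators $1_{\{x_{il}\in S\}}$. By Harris' inequality~\cite{Ha} they hold simultaneously with probability at least $1/e-o(1)$.

If (c) failed for some $i$ with probability at most $\frac14$, then with positive probability all words would lie in $P$. This is impossible, as $P$ is simplex-free.
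\end{proof}

We also need a simple tail estimate. If $\zeta_1,\dots,\zeta_n\ge0$ are independent and their expectations sum to at most $m$, then for every $\theta>0$ we have
\begin{equation}\label{eq:tail}
 \PP\Bigl(\sum_a\zeta_a\ge2\theta\ \text{ and }\ \max_a\zeta_a\le\theta\Bigr)\le\frac{m^2}{2\theta^2}\,.
\end{equation}
Indeed, this event implies $\sum_{a\ne b}\zeta_a\zeta_b\ge2\theta^2$, and Markov's inequality applies.

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
We treat the two parts of $Q_{h,S}$ separately.

\smallskip
\emph{Words in $T$.}
Place a word $y\in P\cap T$ at the vertex $h$. Lemma~\ref{lem:complete} with $J=\{h\}$ shows
\[
 \sum_{a<h}r_{h-1}(y_a)+\sum_{a\ge h}r_h(y_a)>\tfrac14\,.
\]
Under $\mu(\cdot\mid T)$ the first sum is at least $\frac1{20}$ with probability $O(h\rho)$. The terms of the second sum are independent and have mean at most $2\rho$. They are at most $\frac1{10}$, because $r_h\le\gamma_h\le\frac1{10}$ outside $S$. By~\eqref{eq:tail}, this sum is at least $\frac15$ with probability $O(k^2\rho^2)$. As $\mu(T)=O(1/k)$, we obtain from~\eqref{eq:hs} and~\eqref{eq:rho} that
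\begin{equation}\label{eq:first}
 \mu(P\cap T)=O(h\rho/k+k\rho^2)=o(1)\cdot\rho\,.
\end{equation}

\smallskip
\emph{Words whose $h$-th letter is in $S$.}
For $c\in S$ and $h+2\le j\le k+1$ put
\[
 T_{c,j}=\{y\in C^k\colon y_{j-1}=c\text{ and }y_a\notin S\text{ for all other }a\ge h\}
\]
and $\psi(c,j)=\mu(Q\mid T_{c,j})$. These sets are disjoint from each other and from $Q_{h,S}$, and $\mu(T_{c,j})=\mu(c)(1-s)^{k-h}$. Consequently,
\begin{equation}\label{eq:psi}
 \sum_j\sum_{c\in S}\mu(c)\psi(c,j)\le\frac{\rho}{(1-s)^{k-h}}=(1+o(1))k\rho\,.
\end{equation}
For $u\in C^k$ let $\Sigma_j(u)=\sum_{a\ne h}(r_{j-1}+r_j)(u_a)$. We claim that for all $u\in P$ with $u_h\in S$ and all $j$ as above,
\begin{equation}\label{eq:either}
 \psi(u_h,j)>\tfrac{99}{100}\qquad\text{or}\qquad\Sigma_j(u)>\tfrac1{1000}\,.
\end{equation}

Assume that both inequalities fail, and write $c=u_h$. Place $u$ at the vertex $j$, and place a random word $y\sim\mu(\cdot\mid T_{c,j})$ at the vertex $h$. By~\eqref{eq:pos} both words give the pair $hj$ the colour $c$, so this is consistent. Let $E(y)$ be the expected number of vertices $i\notin\{h,j\}$ with $x_i\in M$ when the remaining pairs are coloured at random.

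Each such word $x_i$ contains one letter of $u$, in position $j-1$ or $j$. It also contains one letter of $y$, whose law is at most $2\mu$. So the mean of $E(y)$ is at most $2\Sigma_j(u)\le\frac1{500}$, and $E(y)>\frac14$ has probability at most $\frac1{125}$. On the other hand, $y\in P$ has probability at least $\frac1{100}$. Thus some $y\in P\cap T_{c,j}$ satisfies $E(y)\le\frac14$. This contradicts Lemma~\ref{lem:complete} and proves~\eqref{eq:either}.

For $c\in S$ we have $\mu(P\mid u_h=c)<\frac9{10}$, and $\Sigma_j$ does not depend on $u_h$. Hence~\eqref{eq:either} shows that for every $j$,
\begin{equation}\label{eq:eachj}
 \mu(P\cap\{u_h\in S\})\le\frac{10}{11}\sum_{c\in S}\mu(c)\psi(c,j)+s\cdot\mu\bigl(\Sigma_j>\tfrac1{1000}\bigr)\,.
\end{equation}
By Chebyshev's inequality, a given term of $\Sigma_j$ exceeds $\frac1{2000}$ with probability $O(\Var r_{j-1}+\Var r_j)$. Together with~\eqref{eq:tail} this gives
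\[
 \mu\bigl(\Sigma_j>\tfrac1{1000}\bigr)=O\bigl(k\Var r_{j-1}+k\Var r_j+k^2\rho^2\bigr)\,.
\]
We now average~\eqref{eq:eachj} over the $k-h=(1-o(1))k$ values of $j$. Using~\eqref{eq:psi} and the bound $\sum_a\Var r_a\le\rho$ from~\eqref{eq:var}, we obtain
\begin{equation}\label{eq:second}
 \mu(P\cap\{u_h\in S\})\le\bigl(\tfrac{10}{11}+o(1)\bigr)\rho+O(s\rho+sk^2\rho^2)=\bigl(\tfrac{10}{11}+o(1)\bigr)\rho\,.
\end{equation}
In the last step we used $sk=O(\ln k)$ and $k\rho=\os(1)$.

\smallskip
Adding~\eqref{eq:first} and~\eqref{eq:second} gives $\mu(P\cap Q_{h,S})\le0.95\rho$. In view of~\eqref{eq:rho}, both $\rho$ and $\mu(P\cap Q_{h,S})$ vanish. Since $\mu$ has full support, $Q=Q_{h,S}$.
\end{proof}

This completes the proof of Theorems~\ref{thm:palette} and~\ref{thm:main}.

\section{Concluding remarks}\label{sec:end}

\subsection{Small uniformities}
The constant $k_0$ can be computed from the proof, but it would be large, and our method gives no upper bounds for small $k$. Since $\tau_4<\frac12<\tau_5$, Example~\ref{ex:mark} overtakes Example~\ref{ex:rodl} between $k=4$ and $k=5$. Mantel's theorem and Theorems~\ref{thm:tetra} and~\ref{thm:main} answer the following question affirmatively for $k\le3$ and for $k\ge k_0$.

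\begin{quest}
Is $\pi_{k-2}(K^{(k)}_{k+1})=\max(\frac12,\tau_k)$ for every $k\ge2$?
\end{quest}

\subsection{Larger cliques}
Example~\ref{ex:mark} extends to all cliques if one uses several levels of marks. For $t>k$ put $m=t-k+1$ and
\[
 \sigma(k,t)=\min\Bigl\{\sum_{i=1}^m(a_i-a_{i-1})a_i^{k-1}\colon0=a_0\le a_1\le\dots\le a_m=1\Bigr\}\,.
\]
Notice that $1-\sigma(k,k+1)=\tau_k$.

\begin{prop}\label{prop:large}
For $t>k\ge2$ we have $\pi_{k-2}(K^{(k)}_t)\ge1-\sigma(k,t)$. In particular, Example~\ref{ex:rodl} is not optimal whenever $k<t\le2k-6$.
\end{prop}

\begin{proof}
Give the $(k-1)$-subsets of $[n]$ independent levels in $[m]$, where level $i$ has probability $a_i-a_{i-1}$. Let a $k$-set be an edge if some face has a higher level than its first face. For an optimal sequence $(a_i)$ this happens with probability $1-\sigma(k,t)$, and denseness follows as in Fact~\ref{fact:low}.

Suppose that $v_1<\dots<v_t$ span a clique. We claim that every $(k-1)$-subset $f$ of $\{v_{j+1},\dots,v_t\}$ has level at most $m-j$. This is clear for $j=0$. For $j\ge1$ the set $f$ is the first face of the edge $f\cup\{v_j\}$, whose other faces have level at most $m-j+1$ by induction. For $j=m$ the claim is absurd, so there is no such clique.

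Now take $a_i=(i/m)^{2/k}$. The first summand equals $m^{-2}$. For $i\ge2$ the $i$-th summand is at most $\frac{2i^2}{km^2}\ln\frac i{i-1}\le\frac{2(i+1)}{km^2}$. Hence
\[
 \sigma(k,t)\le\frac1{m^2}+\frac{(m-1)(m+4)}{km^2}\,,
\]
which is less than $1/m$ if $m+4<k$.
\end{proof}

So in uniformity $k$ the formula of Question~\ref{q:rrs} cannot take over before $t$ is about $2k$. We expect the construction above to be optimal for cliques not much larger than the simplex.

\begin{conj}
For every fixed $d\ge1$ and all sufficiently large $k$ we have $\pi_{k-2}(K^{(k)}_{k+d})=1-\sigma(k,k+d)$.
\end{conj}

The simplex theorem is the case $d=1$. For $d\ge2$ the number of constraints has order $k^d$, and one would need a local version of the decoupling in Section~\ref{sec:vertex}.

\begin{thebibliography}{99}

\bibitem{Bu} M. Buci\'c, \emph{The uniform Tur\'an density of the tetrahedron}, arXiv:2609.11802.

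\bibitem{ES} P. Erd\H os and V. T. S\'os, \emph{On Ramsey--Tur\'an type theorems for hypergraphs}, Combinatorica \textbf{2} (1982), 289--295.

\bibitem{Fi} H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{FR} P. Frankl and V. R\"odl, \emph{Lower bounds for Tur\'an's problem}, Graphs Combin. \textbf{1} (1985), 213--216.

\bibitem{GKV} R. Glebov, D. Kr\'al', and J. Volec, \emph{A problem of Erd\H os and S\'os on 3-graphs}, Israel J. Math. \textbf{211} (2016), 349--366.

\bibitem{Ha} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{KKL} B. Kielak, D. Kr\'al', A. Lamaison, H. Liu, X. Shu, and Z. Wu, \emph{Solution of uniform Tur\'an's Tetrahedron Problem}, arXiv:2609.08336.

\bibitem{La} A. Lamaison, \emph{Palettes determine uniform Tur\'an density}, arXiv:2408.09643.

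\bibitem{LSWZ} H. Lin, G. Sun, G. Wang, and W. Zhou, \emph{Uniform Tur\'an densities of $k$-uniform hypergraphs}, arXiv:2605.15105.

\bibitem{LZ} H. Lin and W. Zhou, \emph{The uniform Tur\'an density of large cliques}, arXiv:2612.48543.

\bibitem{Ma86} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{Ma96} K. Marton, \emph{A measure concentration inequality for contracting Markov chains}, Geom. Funct. Anal. \textbf{6} (1996), 556--571.

\bibitem{Pi} O. Pikhurko, \emph{Constructions of Tur\'an systems that are tight up to a multiplicative constant}, Adv. Math. \textbf{464} (2025).

\bibitem{RRS} Chr. Reiher, V. R\"odl, and M. Schacht, \emph{On a generalisation of Mantel's theorem to uniformly dense hypergraphs}, Int. Math. Res. Not. (2018), no.~16, 4899--4941.

\bibitem{Ro} V. R\"odl, \emph{On universality of graphs with uniformly distributed edges}, Discrete Math. \textbf{59} (1986), 125--134.

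\bibitem{Tu} P. Tur\'an, \emph{Eine Extremalaufgabe aus der Graphentheorie}, Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\bibitem{Four} \emph{The Tur\'an number of the $4$-uniform simplex and maximum simplicial cocycles}, preprint, arXiv:2612.47403.

\end{thebibliography}

\end{document}
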